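\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tY}{\widetilde Y}

\begin{document}

\title[Nodal hypersurfaces, syzygies and a Hodge index inequality]
{Nodal hypersurfaces, Jacobian syzygies and a Hodge index inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
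The defect of a nodal hypersurface of degree $d$ in $\PP^n$ is the number of its nontrivial Jacobian syzygies in the lowest possible degree, and also the degree of its Alexander polynomial. The Lefschetz theorem bounds it by $O(d^{n-1})$, and the Chebyshev curves reach this order for $n=2$.

We prove that in every dimension $n\geq 3$ the defect is $O(d^{n-2})$. For instance, a nodal double solid branched in degree $d$ has defect at most $8d$.

These bounds follow from an explicit inequality between the defect and the number of nodes, which is asymptotically sharp for $n=3$ and $n=4$.
\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec:intro}

Let $S=\C[x_0,\dots,x_n]$ and let $X:f=0$ be a hypersurface of degree $d$ in $\PP^n$ whose singularities are all nodes. We write $\N$ for the set of nodes, $\nu$ for their number, and $M(f)=S/J_f$ for the Milnor algebra. Assume that $nd$ is even. The {\it defect} of $X$ is
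\begin{equation}
\label{eq:def}
\delta=\dim \operatorname{coker}\big(S_{nd/2-n-1}\to \C^{\N}\big),
\end{equation}
where the map evaluates a form at chosen representatives of the nodes.

This number has an algebraic and a topological meaning. Modulo the Koszul relations, there is no syzygy $\sum a_i\,\partial f/\partial x_i=0$ with $\deg a_i<nd/2-n$, and the syzygies with $\deg a_i=nd/2-n$ form a space of dimension $\delta$, see \cite{DS2}, \cite{D2}, \cite{DSa}. Hence the Hilbert function of $M(f)$ agrees with that of a smooth hypersurface below the degree $nd/2+d-n-1$, and exceeds it by $\delta$ in that degree. On the topological side, the Alexander polynomial of $X$ is
\begin{equation}
\label{eq:alex}
\Delta_X(t)=\big(t+(-1)^{n+1}\big)^{\delta},
\end{equation}
while $\Delta_X(t)=1$ when $nd$ is odd, see \cite{D1}, Theorem (6.4.5).

We ask how large $\delta$ can be. Restriction to a hyperplane section gives $\delta=O(d^{n-1})$. For plane curves this is the right order. Indeed, the free resolution found by Dimca and Sticlaru in \cite{DS1} shows that the Chebyshev curve of degree $d$ has $\lfloor (d-1)/2\rfloor$ syzygies of degree $d-2$. The same authors studied the defect of Chebyshev hypersurfaces of higher dimension in \cite{DS3}. For threefolds, the least number of nodes allowing $\delta>0$ is known by work of Cheltsov \cite{Ch}, see also Kloosterman \cite{Kl}, and Kaloghiros \cite{Ka} has bounded the defect in the Fano case. To our knowledge, no bound of order smaller than $d^{n-1}$ has been published for any $n\geq 3$.

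For $n\geq 3$ we set
\begin{equation}
\label{eq:r}
r=\frac{(d-1)^{n-1}-(d-1)}{d}\ \text{ if $n$ is even},\qquad
r=\frac{(d-1)^{n-1}-1}{d}\ \text{ if $n$ is odd}.
\end{equation}
Thus $r\sim d^{n-2}$ for $d$ large. The main result is the following.

\begin{thm}
\label{thm1}
Let $X\subset \PP^n$ be a nodal hypersurface of degree $d$, where $n\geq 3$, $d\geq 5$ and $nd$ is even. Then
$$\nu\ \geq\ \frac{d^2}{2}\cdot\frac{\delta\, r}{\delta+r}.$$
Equivalently, $\delta\,(d^2r-2\nu)\leq 2\nu r$.
\end{thm}

So a defect much larger than $d^{n-2}$ would force at least about $d^n/2$ nodes. A plane curve can have that many nodes, but for $n\geq 3$ this is forbidden by the bounds of Varchenko \cite{Va} and Miyaoka \cite{Mi}. Let $a_n$ be the volume of the part of the cube $[0,1]^n$ where $n/2-1\leq \sum x_i\leq n/2$. Then $a_n<1/2$ for $n\geq 3$, and $a_n\to 0$ as $n\to\infty$.

\begin{cor}
\label{cor1}
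\noindent (i) Fix $n\geq 3$. As $d\to\infty$ with $nd$ even, every nodal hypersurface of degree $d$ in $\PP^n$ satisfies
$$\delta\leq \Big(\frac{2a_n}{1-2a_n}+o(1)\Big)d^{n-2}.$$
Hence the degree of its Alexander polynomial and the number of its independent non-Koszul syzygies of degree $nd/2-n$ are $O(d^{n-2})$.

\medskip

\noindent (ii) A nodal surface of even degree $d$ in $\PP^3$ has $\delta\leq 8d$. Hence the double solid branched along it has a divisor class group of rank at most $8d+1$.
\end{cor}

For $n=3$ and $n=4$ the exponent $n-2$ is optimal, and Theorem \ref{thm1} is asymptotically an equality in Example \ref{ex1}. For $n\geq 5$ we do not determine the optimal exponent. The same example only shows that it is at least $\lfloor n/2\rfloor$.

In Section \ref{sec:2} we attach to $X$ a subspace $R\subset \R^{\N}$ of dimension $\delta$. It consists of the periods of certain Hodge classes over spheres lying near the nodes. Theorem \ref{thm1} follows from our second result, which says that no subspace of $R$ is concentrated on a small set of nodes.

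\begin{thm}
\label{thm2}
With the assumptions of Theorem \ref{thm1}, let $c^1,\dots,c^m\in R$ be orthonormal for the standard scalar product of $\R^{\N}$. Then
$$\sum_{p\in\N}\Big(\sum_{i=1}^m (c^i_p)^2\Big)^2\ \leq\ \frac{2}{d^2}\Big(m+\frac{m^2}{r}\Big).$$
\end{thm}

To prove this, we project to a plane. The elements of $R$ give Hodge classes in $IH^1(\PP^2,\V)$, where $\V$ is a variation of Hodge structure of rank $r$. Their products lie in the middle group $IH^2(\PP^2,\V\otimes\V)$, where the Hodge index theorem holds. We compute the intersection numbers of these products exactly, and find that each node contributes a quartic term.

Several ingredients have precedents. The local classes at the nodes are the singularities of normal functions of Green and Griffiths \cite{GG}, see also \cite{BFNP}. The local correction is related to the height jumps of Hain \cite{Ha} and of Brosnan and Pearlstein \cite{BP}. The use of a Hodge index inequality on the square of a variety is classical for curves, and appears for fibre squares in the work of Zhang \cite{Zh}.

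\section{Basic facts on nodal hypersurfaces} \label{sec:2}

From now on $n\geq 3$, the product $nd$ is even, and cohomology has real coefficients.

To treat both parities of $n$ at once, we define a variety $Y$ of odd dimension $2k-1$, with $k\geq 2$, and a finite map $\rho:Y\to\PP^n$. If $n=2k$, then $Y=X$. If $n=2k-1$, then $Y$ is the double cover $y^2=f$ of $\PP^n$. In both cases the singular points of $Y$ are $\nu$ nodes, which we identify with $\N$. Let $h$ be the pull-back of the hyperplane class. One has
\begin{equation}
\label{eq:betti}
H^{2k-2}(Y)=\R\, h^{k-1},\qquad b_{2k}(Y)=1+\delta.
\end{equation}
The first equality is the Lefschetz theorem for a hypersurface in a weighted projective space. The second one is equivalent to \eqref{eq:alex} by Poincar\'e duality on $\PP^n\setminus X$. It holds for $n=2$ as well, and for $n=3$ it is due to Clemens \cite{Cl}.

Let $\tY$ be the blow-up of $Y$ at the nodes. Over $p\in\N$ it contains a smooth quadric $Q_p$ of dimension $2k-2$. The primitive part of $H^{2k-2}(Q_p)$ is spanned by a class $\alpha_p$ with $\alpha_p^2=2(-1)^{k-1}$. This class is unique up to sign, and it is the difference of two maximal linear subspaces from opposite families. Define
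$$W=\{w\in H^{2k-2}(\tY)~:~ w\cdot h^k=0 \text{ and } w\cdot [Q_p]^k=0 \text{ for all } p\in\N\}.$$
For $w,w'\in W$ we set
$$c_p(w)=\int_{Q_p}w\,\alpha_p,\qquad (w,w')=(-1)^{k-1}\int_{\tY}w\,w'\,h.$$
The space $R$ in Theorem \ref{thm2} is the image of the map $c=(c_p):W\to\R^{\N}$.

\begin{prop}
\label{prop1}
\noindent (i) The map $c$ is injective, $\dim W=\delta$, and all the classes in $W$ have Hodge type $(k-1,k-1)$.

\medskip

\noindent (ii) For $w,w'\in W$ one has $d\,(w,w')=\sum_{p}c_p(w)c_p(w')$. In particular, the form $(\ ,\ )$ is positive definite.
\end{prop}

\proof
(i) A smooth quadric has no odd cohomology, and $H^{2k}(Q_p)$ is a line spanned by the restriction of $[Q_p]^k$. So there is an exact sequence
$$0\to H^{2k}(Y)\to H^{2k}(\tY)\to\bigoplus_p H^{2k}(Q_p)\to 0,$$
and $b_{2k}(\tY)=1+\delta+\nu$. The $1+\nu$ classes $h^k$, $[Q_p]^k$ are linearly independent, and Poincar\'e duality gives $\dim W=\delta$.

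The restriction of $w\in W$ to $Q_p$ is primitive, hence equal to $\frac12(-1)^{k-1}c_p(w)\alpha_p$. If $c(w)=0$, then $w$ comes from $H^{2k-2}(Y)=\R h^{k-1}$, and $w\cdot h^k=0$ forces $w=0$. Thus the Hodge structure $W$ embeds in $\bigoplus_pH^{2k-2}(Q_p)$, which has type $(k-1,k-1)$.

\medskip

(ii) The variety $Y$ is a divisor in a smooth projective variety $T$ of dimension $2k$, with normal bundle of class $dh$. Here $T=\PP^n$ for $n$ even, and $T$ is the projective completion of the line bundle $\mathcal O_{\PP^n}(d/2)$ for $n$ odd. In the second case the divisor at infinity does not meet $Y$.

Let $\widetilde T$ be the blow-up of $T$ at the nodes and let $i:\tY\to\widetilde T$ be the inclusion. The image of $H^{2k}(\widetilde T)$ in $H^{2k}(\tY)$ is spanned by $h^k$ and the $[Q_p]^k$. Therefore $i_*w=0$ for $w\in W$. The self-intersection formula gives
$$0=i^*i_*w=w\cdot\Big(dh-2\sum_p[Q_p]\Big).$$
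Now multiply by $w'$ and use $\int_{Q_p}ww'=\frac12(-1)^{k-1}c_p(w)c_p(w')$.
\endproof

It follows from (ii) that $W$ embeds in the cohomology of a smooth member $Z$ of the linear system $|h|$. This is the bound of order $d^{n-1}$ mentioned in the Introduction:
\begin{equation}
\label{eq:triv}
\delta\leq b_{2k-2}(Z).
\end{equation}

\medskip

For the rest of this section and in Section \ref{sec:3} we assume $d\geq 5$. Choose a general linear subspace $L\subset\PP^n$ of codimension $3$. The subspaces $\Pi_u\supset L$ of codimension $2$ are parametrized by $u\in\PP^2$, and we set $Y_u=\rho^{-1}(\Pi_u)$. Blowing up $\tY$ along the smooth subvariety $\rho^{-1}(L)$, we get a smooth variety $Y'$ and a morphism
$$\pi:Y'\to\PP^2.$$
The nodes $p$ have distinct images $u_p\in\PP^2$. Let $P^\circ$ be the complement of these $\nu$ points. For $u\in P^\circ$ the fibre of $\pi$ over $u$ is $Y_u$.

Let $j:U\to\PP^2$ be the inclusion of the Zariski open set where $Y_u$ is smooth. The groups $H^{2k-3}(Y_u)$ form a variation of Hodge structure $\V$ on $U$, of odd weight $2k-3$ and defined over $\mathbb Q$. Up to sign, it is polarized by the skew-symmetric intersection form $\langle\ ,\ \rangle$. By the usual Euler number formulas, its rank is the number $r$ in \eqref{eq:r}.

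On $\V\otimes\V$ we use the symmetric form
$$\langle x\otimes y,x'\otimes y'\rangle=\langle x,x'\rangle\langle y,y'\rangle.$$
Let $\iota$ be the flat section of $\V\otimes \V$ defined by $\langle x\otimes y,\iota\rangle=\langle x,y\rangle$. In a symplectic basis one has $\iota=\sum(e_i\otimes e_i'-e_i'\otimes e_i)$, so that $\langle\iota,\iota\rangle=r$.

\begin{lem}
\label{lem1}
\noindent (i) The global flat sections of $\V\otimes\V$ are the multiples of $\iota$.

\medskip

\noindent (ii) Every $w\in W$ restricts to zero on $Y_u$, for all $u\in P^\circ$.

\medskip

\noindent (iii) There are analytic coordinates $(s,t)$ centred at $u_p$ such that the germ of $Y$ at $p$ is given by
\begin{equation}
\label{eq:loc}
z_1^2+\dots+z_{2k-2}^2=st,
\end{equation}
the projection being $(z,s,t)\mapsto(s,t)$. Near $u_p$ one has $U=\{st\neq0\}$. The monodromy of $\V$ around either axis is $x\mapsto x+\epsilon\langle x,\gamma\rangle\gamma$, where $\epsilon=\pm1$ depends only on $k$, and $\gamma\neq0$ is the class of the vanishing sphere of \eqref{eq:loc}.
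\end{lem}

\proof
(i) Over a general line of $\PP^2$, the map $\pi$ is a Lefschetz pencil on $Z=\rho^{-1}(H)$, where $H$ is a general hyperplane. Its vanishing cycles span the fibre of $\V$, because $H^{2k-3}(Z)=0$. They are conjugate up to sign under the monodromy, because the dual variety of $X\cap H$ is irreducible. For these two facts see \cite{Vo}, Chapters 2 and 3; the proofs apply equally to the double cover. In particular no vanishing cycle is zero.

An endomorphism commuting with the Picard--Lefschetz transformations has each vanishing cycle as an eigenvector. Conjugate cycles have the same eigenvalue, so the endomorphism is a scalar. This proves (i), since $\V$ is self-dual.

\medskip

(ii) We use Mather's theorem \cite{Ma} that the restriction of a general linear map to a submanifold of a vector space is transverse to the Thom--Boardman and contact strata of multijets. Apply it to the smooth part of the affine cone over $X$ and to linear maps $\C^{n+1}\to\C^3$. Away from the zero fibre, such a map is locally the product of our projection with the identity of $\C^*$. Hence only multisingularities of codimension at most two occur. Moreover $X\cap\Pi_u$ is smooth along $L$, since $L$ is transverse to $X$. It follows that for $u\in P^\circ$ the variety $X\cap \Pi_u$, and with it $Y_u$, is smooth or has singular set of type $A_1$, $2A_1$ or $A_2$.

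We claim that $b_{2k-2}(Y_u)=1$ in all these cases. For $n=3$, the curve $Y_u$ is the double cover of a line defined by a binary form of degree $d\geq6$ having a simple root, so it is irreducible. Let $n\geq 4$. If $Y_u$ has a singularity $A_2$, then, being of odd dimension, it is a rational homology manifold. So $b_{2k-2}(Y_u)=b_{2k-4}(Y_u)=1$. Otherwise we apply \eqref{eq:betti} to $X\cap\Pi_u\subset\PP^{n-2}$. Its defect is zero, because at most two points impose independent conditions on the forms of degree $(n-2)d/2-n+1\geq1$.

Thus $w|_{Y_u}$ is a multiple of $h^{k-1}$. It is zero since $\int_{Y_u}w\,h^{k-2}=w\cdot h^k=0$.

\medskip

(iii) The space $\Pi_{u_p}$ is a general subspace of codimension $2$ through $p$. By Bertini's Theorem, the only singularity of $Y_{u_p}$ is a node at $p$. The Morse Lemma with parameters gives a local equation $\sum z_i^2=g$ for $Y$, where $g$ is a function on the base. Since $p$ is a node of $Y$, the function $g$ has a nondegenerate critical point at $u_p$, and we may take $g=st$.

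Away from $p$ the family is topologically trivial over a small ball, so the monodromy is given by the Picard--Lefschetz formula. Finally, a general line passing near $u_p$ meets both axes. Hence $\gamma$ is one of the vanishing cycles in (i), and $\gamma\neq0$.
\endproof

\section{Construction of Hodge classes on the plane} \label{sec:3}

Let $\E$ be a polarized variation of Hodge structure of weight $b$ on $U$, defined over $\mathbb Q$. We denote by $I(\E)$ its intersection complex on $\PP^2$, shifted so that it restricts to $\E$ in degree $0$ on $U$. We write $IH^q(\E)=H^q(\PP^2,I(\E))$.

The cohomology sheaves of $I(\E)$ are $j_*\E$ in degree $0$, a sheaf with finite support in degree $1$, and zero in the other degrees. Its cohomology with support in a point vanishes in degrees $\leq2$. Consequently
\begin{equation}
\label{eq:IC}
IH^1(\E)=H^1(P^\circ,I(\E))\subset H^1(U,\E),\qquad IH^2(\E)\subset H^2(P^\circ,I(\E)).
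\end{equation}

We need the following results of M. Saito, see \cite{Sa1}, Th\'eor\`eme 5.3.1, and \cite{Sa2}, Sections 3 and 4. The complex $I(\E)[2]$ underlies a polarized Hodge module of weight $b+2$. The group $IH^q(\E)$ is a pure Hodge structure of weight $b+q$, its map to $H^q(U,\E)$ is a morphism of mixed Hodge structures, and the Hodge--Riemann relations hold.

We apply these relations to $\E=\V\otimes\V$. The sign of the polarization is fixed by $\langle\iota,\iota\rangle>0$. Just as for constant coefficients on a surface, the intersection form on $IH^2(\V\otimes\V)$ is then negative definite on the real primitive classes of type $(2k-2,2k-2)$. Let $\ell\subset P^\circ$ be a general line. By Lemma \ref{lem1} (i), a class is primitive exactly when it is orthogonal to $[\ell]\iota$, and this last class has square $r$. We get the Hodge index inequality
\begin{equation}
\label{eq:HI}
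\tau\cdot\tau\ \leq\ \frac{(\tau\cdot[\ell]\iota)^2}{r}
\end{equation}
for every real class $\tau\in IH^2(\V\otimes\V)$ of type $(2k-2,2k-2)$.

\medskip

Next we construct such classes. Set $\F=j_*\V$ and let $w\in W$. By Lemma \ref{lem1} (ii), the Leray spectral sequence of $\pi$ over $P^\circ$ attaches to $w$ a class in $H^1(P^\circ,R^{2k-3}\pi_*\R)$. Let
$$\xi_w\in H^1(P^\circ,\F)$$
be its image. Using \eqref{eq:IC}, we also regard $\xi_w$ as an element of $IH^1(\V)$.

\begin{lem}
\label{lem2}
\noindent (i) The class $\xi_w\in IH^1(\V)$ has type $(k-1,k-1)$.

\medskip

\noindent (ii) One has $\int_\ell\langle\xi_w\cup\xi_{w'}\rangle=\pm(w,w')$, with a sign independent of $w,w'$.

\medskip

\noindent (iii) There is a unique class $\xi_w\xi_{w'}\in IH^2(\V\otimes\V)$ whose restriction to $P^\circ$ is the image of the cup product $\xi_w\cup\xi_{w'}\in H^2(P^\circ,\F\otimes\F)$. It has type $(2k-2,2k-2)$.
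\end{lem}

\proof
(i) The Leray spectral sequence of $\pi$ over $U$ is a spectral sequence of mixed Hodge structures \cite{Sa2}. So $w\mapsto\xi_w|_U$ is a morphism of mixed Hodge structures. The claim follows from Proposition \ref{prop1} (i) and \eqref{eq:IC}.

\medskip

(ii) The Leray spectral sequence of $\pi^{-1}(\ell)\to\ell$ is multiplicative, so the left hand side is $\pm\int_{\pi^{-1}(\ell)}ww'$. The variety $\pi^{-1}(\ell)$ maps birationally onto a member of $|h|$, hence this integral is $\int_{\tY}ww'h$.

\medskip

(iii) Uniqueness follows from \eqref{eq:IC}. Consider the complex of mixed Hodge modules $K=(I(\V)\otimes I(\V))[2]$. Its cohomology sheaves lie in degrees $-2,-1,0$, and the last two have finite support. So $K$ is in perverse degrees $\leq0$, and there is a natural morphism $K\to{}^p\mathcal H^0K$.

Tensor products preserve upper bounds on weights, so ${}^p\mathcal H^0K$ has weights $\leq 4k-4$. Its quotient $Gr^W_{4k-4}\,{}^p\mathcal H^0K$ is pure and restricts to $(\V\otimes\V)[2]$ on $U$. By the decomposition according to strict supports, this quotient has $I(\V\otimes\V)[2]$ as a direct summand. Composing, we get a morphism of complexes of mixed Hodge modules
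$$\mu:I(\V)\otimes I(\V)\to I(\V\otimes\V)$$
which is the identity over $U$. Let $\xi_w\xi_{w'}$ be the product defined by $\mu$. By (i) it has the required type.

A morphism from the sheaf $\F\otimes\F$ to the complex $I(\V\otimes\V)$ is the same as a morphism of sheaves to $j_*(\V\otimes\V)$, so it is determined by its restriction to $U$. Hence $\mu$ induces the natural map on $\F\otimes\F$, and our product is compatible with the cup product.
\endproof

To compute with these classes we use differential forms. Let $\A^\bullet$ be the complex of sheaves of smooth real forms on $\PP^2$. For any sheaf $\mathcal G$ of real vector spaces, $\mathcal G\otimes_\R\A^\bullet$ is a fine resolution of $\mathcal G$. We call its sections forms with values in $\mathcal G$.

Fix a node $p$ and use the notation of Lemma \ref{lem1} (iii). Let $B$ be a small ball centred at $u_p$ and let $B^*=B\setminus\{u_p\}$. Set $\theta_1=(\arg s)/2\pi$ and $\theta_2=(\arg t)/2\pi$. Choose a multivalued flat section $e_0$ of $\V$ with $\langle e_0,\gamma\rangle=\epsilon$. Its monodromy around either axis is $e_0\mapsto e_0+\gamma$. Therefore
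$$e=e_0-(\theta_1+\theta_2)\gamma$$
is a single-valued smooth section over $B\cap U$. Let $\lambda$ be a smooth function of $|t|/|s|$ which equals $0$ near the axis $t=0$ and $1$ near the axis $s=0$. Define
\begin{equation}
\label{eq:beta}
\beta=\gamma\,d\theta_1+d(\lambda e)=\gamma\,\big((1-\lambda)d\theta_1-\lambda\, d\theta_2\big)+e\,d\lambda.
\end{equation}
Near $t=0$ this is $\gamma\,d\theta_1$, and near $s=0$ it is $-\gamma\,d\theta_2$. So $\beta$ is a closed $1$-form on $B^*$ with values in $\F$.

\begin{lem}
\label{lem3}
For a suitable choice of the sign of $\alpha_p$, the restriction of $\xi_w$ to $B^*$ is the class of $c_p(w)\beta$, for all $w\in W$.
\end{lem}

\proof
The local monodromy fixes exactly the vectors orthogonal to $\gamma$. Hence the map $\langle\ \cdot\ ,\gamma\rangle$ gives an exact sequence of sheaves on $B^*$
$$0\to\gamma^\perp\to\F\to j_!\R\to0,$$
in which $\gamma^\perp$ is constant. As $B^*$ has the homotopy type of $S^3$, we get
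$$H^1(B^*,\F)=H^1(B^*,B^*\setminus U)=\R.$$
This isomorphism is given by integration along a path joining the two axes. We use the segment $J=\{s+t=\eta,\ s\geq0,\ t\geq 0\}$, with $\eta>0$ small. Since $\langle\beta,\gamma\rangle=\epsilon\, d\lambda$, the class of $\beta$ corresponds to $\pm1$.

The real points of \eqref{eq:loc} over $J$ form a sphere $\Sigma$ of dimension $2k-2$. The fibres of $\Sigma\to J$ are the vanishing spheres, and they shrink to points at the two ends. By the naturality of the Leray spectral sequence for the inclusion $\Sigma\subset\pi^{-1}(J)$, the class $\xi_w$ corresponds to $\pm\int_\Sigma w$.

A neighbourhood of $Q_p$ in $\tY$ retracts onto $Q_p$ by $(z,s,t)\mapsto(z:s:t)$. This maps $\Sigma$ diffeomorphically onto the real locus of the quadric $Q_p$. The real locus misses the hyperplane $s+t=0$, so its class is primitive. Being totally real, it has self-intersection $\pm\chi(S^{2k-2})=\pm2$. Thus its class is $\pm\alpha_p$, and $\int_\Sigma w=\pm c_p(w)$.
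\endproof

The next formula is the key step.

\begin{prop}
\label{prop2}
For $w_1,w_2,w_3,w_4\in W$ one has
$$(\xi_{w_1}\xi_{w_2})\cdot(\xi_{w_3}\xi_{w_4})=-(w_1,w_3)(w_2,w_4)+\frac12\sum_{p\in\N}c_p(w_1)c_p(w_2)c_p(w_3)c_p(w_4).$$
Moreover $(\xi_{w_1}\xi_{w_2})\cdot[\ell]\iota=\pm(w_1,w_2)$, with the sign of Lemma \ref{lem2} (ii).
\end{prop}

\proof
We begin with a computation on $B^*$. Formula \eqref{eq:beta} gives the equality of forms with values in $j_*(\V\otimes\V)$
$$\beta\wedge\beta=\kappa\,\sigma,$$
where
$$\kappa=e\otimes\gamma-\gamma\otimes e,\qquad \sigma=d\lambda\wedge\big((1-\lambda)d\theta_1-\lambda\,d\theta_2\big).$$
The section $\kappa=e_0\otimes\gamma-\gamma\otimes e_0$ is flat and single-valued, so it is a section of $j_*(\V\otimes\V)$ over the whole ball $B$. It satisfies
\begin{equation}
\label{eq:kappa}
\langle\kappa,\kappa\rangle=2,\qquad\langle\kappa,\iota\rangle=2\epsilon.
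\end{equation}
Next, $\sigma=d\psi$ for the smooth $1$-form on $B^*$
$$\psi=-\tfrac12\big((1-\lambda)^2d\theta_1+\lambda^2d\theta_2\big),$$
and
$$\psi\wedge\sigma=-\tfrac12\lambda(1-\lambda)\,d\lambda\wedge d\theta_1\wedge d\theta_2.$$
The boundary orientation of $\partial B$ is given by $-d|t|^2\wedge d\theta_1\wedge d\theta_2$. Indeed, this is a positive multiple of $\omega\wedge d\omega$ for the standard contact form $\omega=|s|^2d\theta_1+|t|^2d\theta_2$.

Let $\zeta$ be a smooth function equal to $0$ near $u_p$ and to $1$ near $\partial B$. Then $\bar\sigma=d(\zeta\psi)$ is a smooth closed form on $B$ which agrees with $\sigma$ near $\partial B$. By Stokes' Theorem,
\begin{equation}
\label{eq:twelve}
\int_B\bar\sigma\wedge\bar\sigma=\int_{\partial B}\psi\wedge\sigma=\frac12\int_0^1\lambda(1-\lambda)\,d\lambda=\frac1{12}.
\end{equation}

\medskip

Now choose disjoint small balls $B_p$ around the points $u_p$, all missing $\ell$. By Lemma \ref{lem3}, each $\xi_{w_a}$ is represented by a closed $1$-form $\varphi_a$ on $P^\circ$, with values in $\F$, which equals $c_p(w_a)\beta$ on each $B_p^*$. To get it, start with any representative and subtract the differential of a cut-off local primitive.

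Define a closed $2$-form $\Phi_{ab}$ on $\PP^2$, with values in $j_*(\V\otimes\V)$, by
$$\Phi_{ab}=\varphi_a\wedge\varphi_b\ \text{ outside the balls},\qquad
\Phi_{ab}=c_p(w_a)c_p(w_b)\,\kappa\,\bar\sigma\ \text{ on } B_p.$$
On $P^\circ$ it differs from $\varphi_a\wedge\varphi_b$ by an exact form, because $\sigma-\bar\sigma=d((1-\zeta)\psi)$. By Lemma \ref{lem2} (iii), the form $\Phi_{ab}$ represents $\xi_{w_a}\xi_{w_b}$.

Set $\Theta_{ab}=\langle\Phi_{ab},\iota\rangle$. This is an ordinary closed $2$-form on $\PP^2$, and Lemma \ref{lem2} (ii) gives $\int_\ell\Theta_{ab}=\pm(w_a,w_b)$. This proves the second claim. Since $H^2(\PP^2)$ is spanned by $[\ell]$, it also gives
$$\int_{\PP^2}\Theta_{13}\wedge\Theta_{24}=(w_1,w_3)(w_2,w_4).$$

Consider finally the $4$-form
$$\Omega=\langle\Phi_{12}\wedge\Phi_{34}\rangle+\Theta_{13}\wedge\Theta_{24}.$$
Outside the balls it is zero, since the two terms differ by the exchange of the $1$-forms $\varphi_2$ and $\varphi_3$. On $B_p$, formula \eqref{eq:kappa} shows that
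$$\Omega=(2+4)\,c_p(w_1)c_p(w_2)c_p(w_3)c_p(w_4)\,\bar\sigma\wedge\bar\sigma.$$
Integrating $\Omega$ over $\PP^2$ and using \eqref{eq:twelve}, we obtain the first claim.
\endproof

\section{On the size of the defect} \label{sec:4}

We first prove Theorem \ref{thm2}. Let $w_i\in W$ be defined by $c(w_i)=\sqrt d\,c^i$. By Proposition \ref{prop1} (ii), the classes $w_1,\dots,w_m$ are orthonormal for the form $(\ ,\ )$. By Lemma \ref{lem2} (iii), the real class
$$\tau=\sum_{i=1}^m\xi_{w_i}\xi_{w_i}\in IH^2(\V\otimes\V)$$
has type $(2k-2,2k-2)$. Proposition \ref{prop2} gives
$$\tau\cdot\tau=-m+\frac{d^2}{2}\sum_{p\in\N}\Big(\sum_{i=1}^m(c^i_p)^2\Big)^2,\qquad \tau\cdot[\ell]\iota=\pm m.$$
Substituting these values in \eqref{eq:HI} proves Theorem \ref{thm2}.

\medskip

For Theorem \ref{thm1} we may assume $\delta>0$. Take an orthonormal basis $c^1,\dots,c^\delta$ of $R$. The $\nu$ numbers $\sum_i(c_p^i)^2$ add up to $\delta$. The Cauchy--Schwarz inequality and Theorem \ref{thm2} give
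$$\frac{\delta^2}{\nu}\leq\frac{2}{d^2}\Big(\delta+\frac{\delta^2}{r}\Big),$$
which is the claim of Theorem \ref{thm1}.

\medskip

We turn to Corollary \ref{cor1}. When $d\geq5$ and $2\nu<d^2r$, Theorem \ref{thm1} says that
\begin{equation}
\label{eq:final}
\delta\leq\frac{2\nu r}{d^2r-2\nu},
\end{equation}
and the right hand side increases with $\nu$. By Varchenko's bound \cite{Va}, $\nu$ is at most the number of integer points $(k_1,\dots,k_n)$ with
$$0<k_i<d,\qquad \frac{(n-2)d}{2}+1<\sum k_i\leq\frac{nd}{2}.$$
This number is $(a_n+o(1))d^n$. For $n\geq3$ one has $a_n<1/2$, because the region $\sum x_i<n/2-1$ of the unit cube has positive volume. Since $r\sim d^{n-2}$, part (i) follows from \eqref{eq:final}.

For $n=3$ we have $r=d-2$, and Miyaoka's bound \cite{Mi} is $\nu\leq\frac49d(d-1)^2$ for $d\geq4$. So for $d\geq8$ formula \eqref{eq:final} gives
$$\delta\leq\frac{8(d-1)^2(d-2)}{(d-4)(d+2)}\leq 8d,$$
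the last inequality being equivalent to $2d^2-13d+2\geq0$. For $d\leq6$ we use \eqref{eq:triv}. Here $Z$ is a double plane, and $b_2(Z)=d^2-3d+4\leq8d$. The class group of the double solid $Y$ has rank $b_4(Y)=1+\delta$, see \cite{Cl}. This proves part (ii).

\begin{ex}
\label{ex1}
Let $q=\lfloor n/2\rfloor$. For $a=1,\dots,q$ let $G_a=\prod_{i=1}^d l_{a,i}$ be a product of $d$ general linear forms. Set
$$f=G_1+\dots+G_q\ \text{ for $n$ even},\qquad f=g^2+G_1+\dots+G_q\ \text{ for $n$ odd},$$
where $g$ is a general form of degree $d/2$. By Bertini's Theorem, all the summands of $f$ vanish at a singular point of $X$. At such a point the nonzero differentials $dG_a$ are linearly independent, so all the $dG_a$ vanish. Hence exactly two factors of each $G_a$ vanish there, and the point is a node. We get $\nu=\binom d2^q$ for $n$ even and $\nu=\frac d2\binom d2^q$ for $n$ odd.

The variety $Y$ contains the $d^q$ subvarieties of dimension $k$ given by
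$$l_{1,i_1}=\dots=l_{q,i_q}=0,$$
together with $y=g$ when $n$ is odd. If one of them contains the node $p$, its strict transform meets $Q_p$ in a maximal linear subspace. This subspace changes family when one factor $l_{a,i_a}$ is replaced by the other factor of $G_a$ vanishing at $p$. Subtracting a combination of $h^{k-1}$ and the $[Q_p]^{k-1}$ moves the class of the strict transform into $W$, without changing its products with the $\alpha_p$.

In this way we get a linear map $(\R^d)^{\otimes q}\to R\subset \R^{\N}$. Up to signs and repetitions of coordinates, it is the $q$-th tensor power of the map $(x_i)\mapsto(x_i-x_{i'})_{i<i'}$, which has rank $d-1$. Therefore
$$\delta\geq(d-1)^{\lfloor n/2\rfloor}.$$
For $n=3$ and $n=4$ this gives $\delta\geq r$. So the lower bound for $\nu$ in Theorem \ref{thm1} is at least $d^2r/4$, while the true value is
$$\nu=\frac{d-1}{d-2}\cdot\frac{d^2r}{4}.$$
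Thus Theorem \ref{thm1} is asymptotically sharp in these two dimensions, and the largest defect has order exactly $d$ for $n=3$ and $d^2$ for $n=4$.
\end{ex}

For $n\geq5$ a gap remains between Corollary \ref{cor1} and Example \ref{ex1}.

\begin{question}
Is the defect of a nodal hypersurface of degree $d$ in $\PP^n$ always $O(d^{\lfloor n/2\rfloor})$?
\end{question}

\end{document}
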